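\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{reductionrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\fdel}{$\F$-\textnormal{\textsc{MinorDeletion}}}
\newcommand{\fdelG}{\fdel/\textnormal{\texttt{dist-to-}}$\G$}
\newcommand{\hyp}{\mathsf{NP}\not\subseteq\mathsf{coNP/poly}}

\title{Dividing Lines for Structural Kernelization of\\ Minor Deletion Problems via Linked Blocking Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

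\begin{document}
\maketitle

\begin{abstract}
For a finite family $\F$ of connected graphs, \fdel{} asks whether $k$ vertex deletions suffice to destroy all minors from $\F$. We study for which minor-closed classes $\G$ this problem has a polynomial kernel parameterized by the distance to $\G$. All lower bounds assume $\hyp$.

We first determine the classes $\G$ that work for every such family, planar or not: they are exactly the classes that exclude a comb. This extends the theorem of Jansen \& Pieterse [\textit{TCS} 2020] on treedepth modulators as far as possible. For connected families, it also answers the question of Donkers \& Jansen [\textit{JCSS} 2021] about the distance to a linear forest.

Our main technical result covers every family $\F$ that contains a path. We introduce \emph{linked blocking sets} and show that a bound on the size of the minimal ones already implies a polynomial kernel. We prove the converse when $\F$ also contains a triangle or a star, when $\F$ is a single path, and when $\G$ is a class of forests. One special case is the conjecture of Greilhuber \& Sharma on \textsc{Component Order Connectivity}.

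Finally, we give explicit dichotomies over all minor-closed classes for hitting paths on $t\geq 5$ vertices and for \textsc{Pathwidth-$\eta$ Deletion}.
\end{abstract}

\section{Introduction}

\subparagraph*{Structural kernelization.}
A kernel parameterized by the solution size promises nothing when the solution is large. Jansen \& Bodlaender~\cite{JB} showed that \textsc{Vertex Cover} keeps a polynomial kernel under a smaller parameter, the deletion distance to a forest. Bougeret, Jansen \& Sau~\cite{BJS} later found the limit of such results. For minor-closed $\G$, the distance to $\G$ gives a polynomial kernel if and only if $\G$ has bounded bridgedepth. Equivalently, the minimal \emph{blocking sets} in $\G$ have bounded size, where a vertex set is blocking if no minimum solution contains it.\footnote{Throughout the paper, lower bounds and dichotomies assume $\hyp$.}

\subparagraph*{Minor deletion problems.}
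The same question for \fdel{} is a central one in the area. We write \fdelG{} for the problem in which a set $M$ with $G-M\in\G$ is given and $|M|$ is the parameter. In this paper, a \emph{family} is a nonempty finite set of connected graphs with at least two vertices each.

Jansen \& Pieterse~\cite{JP} gave a polynomial kernel for every family when $\G$ has bounded treedepth. Dekker \& Jansen~\cite{DeJ} and Bougeret, Brandwein \& Sau~\cite{BBS} settled the families of biconnected graphs on at least three vertices with a planar member. There, a polynomial kernel exists if and only if $\G$ has bounded elimination distance to the $\F$-minor free graphs. The full version of~\cite{BBS} extends this to two further classes of families.

Much less is known when $\F$ contains a path. This case includes \textsc{Treedepth-$\eta$ Deletion}, hitting paths on $t$ vertices, and $d$-\textsc{Component Order Connectivity} ($d$-COC), where every remaining component may have at most $d$ vertices. For these problems the kernels of~\cite{JP,BBS} do not even cover the distance to a single path. Greilhuber \& Sharma~\cite{GS26} gave a polynomial kernel for $d$-COC parameterized by the distance to pathwidth one, while pathwidth two is too general~\cite{GS24}. They conjectured that blocking sets characterize polynomial kernels for $d$-COC. Ghazy, Greilhuber \& Hartmann~\cite{GGH} derived lower bounds from large minimal blocking sets for all families. They also showed that these sets, and an extension of them, do not give the correct criterion for every family, and asked whether some notion does.

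\subparagraph*{Our main results.}
A \emph{comb} is a path with one leaf attached to each vertex. Our first result identifies the classes that work for all families at once.

\begin{mtheorem}\label{mt:universal}
Let $\G$ be a minor-closed class. Then \fdelG{} admits a polynomial kernel for every family $\F$ if and only if $\G$ excludes a comb.
\end{mtheorem}

These are the classes of bounded elimination distance to linear forests. The theorem does not require $\F$ to contain a planar graph. Donkers \& Jansen~\cite{DoJ} asked whether the distance to a linear forest gives a polynomial kernel for every $\F$. This was known for connected families with a planar member and no path (see~\cite{BBS}) and for $d$-COC~\cite{GS26}. We obtain it for all connected families.

The main ingredient is a general theorem on families that contain a path. A classical blocking set models a modulator that forces vertices into the solution. A modulator can also make weaker demands, such as ``delete $v$ or isolate it''. \emph{Linked blocking sets} (Definition~\ref{def:blocking}) model the demands that a modulator can impose on arbitrarily many components at once. A \emph{windmill} consists of triangles sharing one vertex. Triangles and stars are minors of windmills.

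\begin{mtheorem}\label{mt:blocking}
Let $\F$ be a family that contains a path, and let $\G$ be minor-closed. If $\G$ has bounded minimal linked blocking sets, then \fdelG{} admits a polynomial kernel. The converse holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\F$ contains a minor of a windmill;
\item[(b)] $\G$ has bounded elimination distance to the class of forests;
\item[(c)] $\F$ consists of a single path.
\end{enumerate}
\end{mtheorem}

Case (a) gives a full dichotomy for deletion to any minor-closed, union-closed class of forests of bounded depth, and to any such class of graphs with bounded component size. For $d$-COC, linked and classical blocking sets agree, so the conjecture of~\cite{GS26} follows.

\subparagraph*{Technical challenges.}
It is known that bounded blocking sets allow one to reduce the number of components of $G-M$~\cite{HKP,JP,GS26}. To shrink the components themselves, earlier kernels use the structure of a particular class, such as bridgedepth or the spine of a caterpillar. We know nothing about $\G$ beyond a bound on its blocking sets and, as a consequence, on its pathwidth. We replace the missing structure by Simon's factorization theorem~\cite{Simon}. That theorem was applied to path decompositions by Boja\'nczyk \& Pilipczuk~\cite{BP}, and the use of a finite monoid to describe long parts of an instance is inspired by the essences of~\cite{GS26}.

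\subsection{Further Results.}
For two standard problems we describe the dividing line explicitly. Let $P_t$ be the path on $t$ vertices.

\begin{theorem}\label{thm:paths}
Let $\F=\{P_t\}$ with $t\geq5$, and let $\G$ be minor-closed. Then \fdelG{} admits a polynomial kernel if and only if $\G$ excludes a comb.
\end{theorem}

So the kernel of~\cite{GS26} for pathwidth-one modulators, which covers $P_3$, does not extend to $P_5$.

\begin{theorem}\label{thm:pathwidth}
Let $\eta\geq1$, and let $\G$ be minor-closed. Then \textsc{Pathwidth-$\eta$ Deletion} parameterized by the distance to $\G$ admits a polynomial kernel if and only if $\G$ has bounded elimination distance to the graphs of pathwidth at most $\eta$.
\end{theorem}

Here the kernel is due to~\cite{BBS}, and we contribute the lower bound. It was shown in~\cite{GGH} for the case that $\G$ contains all graphs of pathwidth $\eta+1$.

\subsection{Outlook.}
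We do not obtain a dichotomy for every pair $(\F,\G)$. In particular, we do not know whether the converse in Main Theorem~\ref{mt:blocking} always holds. Our lower bound splits a large blocking set into groups that can be switched off independently, and we can only do this in the listed cases. This leaves \textsc{Treedepth-$\eta$ Deletion} with $\eta\geq3$ open for general $\G$. For families without a path, obstructions are no longer local, and a general criterion needs further ideas. Finally, the exponents of our kernels depend heavily on $\F$ and $\G$. We do not recover the polynomial dependence on $d$ achieved in~\cite{GS26}.

\section{Technical Overview of Main Theorem 2}

The kernel deletes edges between $M$ and $R=G-M$ until only polynomially many vertices of $R$ have a neighbor in $M$. Protrusion replacement then finishes the job.

\subparagraph*{Layers and phases.}
If many vertices of $R$ have a neighbor in $M$, Simon's theorem gives a long sequence of layers of $R$ that all have the same idempotent cost matrix, up to an additive constant. The cheapest ways to traverse such layers fall into boundedly many \emph{phases}. For \textsc{Vertex Cover} on a path, one should think of the odd and the even vertices. An almost optimal solution rarely leaves its phase. By idempotence, a change of state that is possible across many layers is possible within one layer at the same cost.

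\subparagraph*{Repairing a solution.}
Suppose we delete the edges between $M$ and one layer, and take a solution of the new graph. It violates the demands of the modulator in only polynomially many layers. We want to reoptimize it between two clean stretches on either side of the affected layer. If this is impossible, a bounded number of edges to $M$ are responsible. These few edges leave a layer untouched in each clean stretch. In these two layers we can switch, at no cost, to any other solution in the same phase. A marking procedure ensures that some solution in that phase meets the demands of the few edges, which is a contradiction.

The same repair argument shows that bounded blocking sets are preserved under bounded elimination distance. For families with a path, this reduces the positive part of Main Theorem~\ref{mt:universal} to a short statement about blocking sets of paths.

\section{Preliminaries}

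\subparagraph*{Graphs.}
Graphs are finite and simple, and $[i,j]=\{i,\dots,j\}$. The family $\F$ is fixed, and all constants may depend on it and on $\G$. A graph is \emph{free} if it has no minor in $\F$. A \emph{solution} of $G$ is a set $S$ such that $G-S$ is free, and $\opt(G)$ is the minimum size of a solution. The \emph{elimination distance} to a class is the number of rounds needed until every component is in the class, where a round deletes at most one vertex from each component.

\subparagraph*{Known results.}
We use Ramsey's theorem, the sunflower lemma, and the following facts.
\begin{enumerate}
\item[(T1)] A minor-closed class has finitely many minimal excluded minors. If it has unbounded pathwidth it contains all forests, and if it has unbounded treewidth it contains all planar graphs~\cite{RS}.
\item[(T2)] For every finite semigroup there is a constant $c$ such that, for $N\geq3$, every word of length $N^c$ over it has $N$ consecutive nonempty factors that evaluate to the same idempotent~\cite{Simon}. They can be found by dynamic programming.
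\item[(T3)] An MSO-definable property has finitely many equivalence classes under gluing along a boundary of bounded size. On graphs of bounded treewidth, a minimum-weight vertex set with an MSO-definable property can be found in polynomial time~\cite{Courcelle,ALS}.
\item[(T4)] A subgraph of bounded treewidth that is attached to the rest of the graph through boundedly many vertices can be replaced in polynomial time by one of bounded size, changing $\opt$ by a known amount~\cite{Meta,FLMS}.
\item[(T5)] Let $G-M$ have bounded elimination distance to the free graphs. In polynomial time one can compute an induced subgraph $G'$ and the value $\opt(G)-\opt(G')$, where $G'-M$ has $|M|^{O(1)}$ components. If $\F$ contains a planar graph, such instances admit a polynomial kernel~\cite{BBS}.
\item[(T6)] For $m\geq3$ and $\varepsilon>0$, $m$-CNF-SAT on $n$ variables has no compression of size $O(n^{m-\varepsilon})$~\cite{DvM}. \textsc{Exact Set Cover} parameterized by the universe size has no polynomial compression (\cite{DM}, see also~\cite{GS26}).
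\end{enumerate}

\subparagraph*{Beads and necklaces.}
A \emph{bead} is a connected graph with a left and a right terminal, which may coincide. Beads are \emph{concatenated} by adding an edge from each right terminal to the next left terminal. The next lemma is due to Dekker \& Jansen~\cite{DeJ}; we include the short proof.

\begin{lemma}\label{lem:necklace}
Let $\F$ contain a planar graph, and let $\G$ be minor-closed with unbounded elimination distance to the free graphs. Then some $F\in\F$, with a suitable choice of terminals, has all its concatenations in $\G$.
\end{lemma}
\begin{proof}
By (T1) we may assume that $\G$ has treewidth at most $w$. A \emph{necklace} is a sequence of disjoint connected non-free subgraphs in which consecutive ones are adjacent. In a connected graph any two longest necklaces intersect, since otherwise a path between them joins their longer halves into a longer necklace. By the Helly property of subtrees, one bag meets all of them. Hence a graph whose necklaces have length at most $n$ has elimination distance at most $n(w+1)$. So $\G$ contains arbitrarily long necklaces. Reduce each member of a necklace to a graph of $\F$ with two terminals, keep the most frequent outcome, and contract the other members into neighboring terminals.
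\end{proof}

Take $\F=\{K_3,K_{1,3}\}$. For any terminals in these two graphs, a shortest path between them misses a vertex, so long concatenations have large combs as minors.

\begin{corollary}\label{cor:comb}
A minor-closed class that excludes a comb has bounded elimination distance to the linear forests.
\end{corollary}

\section{Linked Blocking Sets}\label{sec:blocking}

In Sections~\ref{sec:blocking}--\ref{sec:lower} the family $\F$ contains a path. Let $\ell$ be the largest integer such that $P_\ell$ is free. There is a constant $h>\ell$ such that every non-free graph has a connected non-free subgraph with at most $h$ vertices. Indeed, if the graph has no $P_{\ell+1}$, every branch set of a minimal minor model is a union of boundedly many short paths.

Let $X$ be a set of \emph{labels}. An \emph{$X$-linked graph} $(R,E)$ is a graph $R$ with a set $E$ of edges between $V(R)$ and $X$, called \emph{links}. For a graph $K$ with $X\subseteq V(K)$, let $K\oplus(R,E)$ be the disjoint union of $K$ and $R$ together with the links. We omit $E$ when it is clear. Deleting a vertex deletes its links.

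\begin{definition}[Context]
A \emph{context} is a pair $(K,X)$, where $K$ is free and $X\subseteq V(K)$, with the following property. If $R_1,R_2$ are $X$-linked and both $K\oplus R_1$ and $K\oplus R_2$ are free, then $K\oplus R_1\oplus R_2$ is free. The context \emph{accepts} $R$ if $K\oplus R$ is free, and \emph{rejects} it otherwise.
\end{definition}

\begin{lemma}\label{lem:extend}
For every free graph $K_0$ and $X\subseteq V(K_0)$ there is a context $(K,X)$ with $K_0\subseteq K$.
\end{lemma}
\begin{proof}
Consider the free graphs $K=K_0\oplus R_0$ with $R_0$ an $X$-linked graph. Choose one such that $K-X$ contains as many $X$-linked graphs on at most $h$ vertices as possible, counted up to isomorphisms that fix the labels. Let $K\oplus R_1$ be free, and let $O$ be a non-free subgraph of $K\oplus R_1\oplus R_2$ on at most $h$ vertices. By maximality, the part of $O$ in $(K\oplus R_1)-X$ has a copy in $K-X$ with the same links. So $K\oplus R_2$ is not free.
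\end{proof}

A \emph{fragment} is a connected linked graph with at most $h$ vertices whose links use at most $h$ labels. Its \emph{type} is its isomorphism class with the labels fixed. A fragment \emph{of} $(R,E)$ is a subgraph of $R$ with some of its links. Labeled fragments were introduced for this kind of problem in~\cite{JP}.

\begin{lemma}\label{lem:context}
Let $(K,X)$ be a context.
\begin{enumerate}
\item[(i)] A linked graph is accepted if and only if all its fragments are accepted.
\item[(ii)] A fragment with $h$ disjoint copies in $K-X$ is accepted.
\item[(iii)] An accepted connected graph is linked to fewer than $\ell$ labels.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), a non-free subgraph of $K\oplus R$ on at most $h$ vertices meets $R$ in a disjoint union of fragments, and such a union is accepted if its members are. For (ii), a subgraph on at most $h$ vertices that meets the added fragment avoids one of the $h$ copies, and can use that copy instead. For (iii), any number of copies of an accepted graph is accepted. With $\ell$ labels, a path alternating between labels and copies would have at least $2\ell>\ell$ vertices.
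\end{proof}

\begin{definition}[Linked Blocking Sets]\label{def:blocking}
Let $(K,X)$ be a context and $(R,E)$ an $X$-linked graph. A set $S\subseteq V(R)$ \emph{respects} $E$ if $(R-S,E)$ is accepted. The set $E$ is a \emph{linked blocking set} of $R$ if no minimum solution of $R$ respects it. It is \emph{minimal} if no proper subset is blocking for the same context. A class has \emph{bounded minimal linked blocking sets} if their size is at most some constant $b$, over all its graphs and all contexts.
\end{definition}

\begin{observation}\label{obs:minimal}
The minimal linked blocking sets of a graph are those of its components. In such a set every vertex has at most $\ell$ links.
\end{observation}

The second statement holds because, by Lemma~\ref{lem:context}(iii), a vertex with $\ell$ links must be deleted. If $\F$ contains a star, then one link already forces a deletion, and we get the classical notion back.

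On trees, blocking sets are certified by packings. Root a linked tree. Repeatedly take a deepest remaining vertex $z$ such that the part of its current component formed by $z$ and its descendants is rejected. Call this part the \emph{piece} of $z$, and delete $z$. The deleted set respects $E$, and the pieces are disjoint rejected subtrees. So this \emph{greedy set} is a smallest set that respects $E$, and we obtain the following.

\begin{observation}\label{obs:packing}
In a tree $R$, a set $E$ is blocking if and only if there are $\opt(R)+1$ disjoint rejected subtrees. If $E$ is minimal, every such packing covers all linked vertices.
\end{observation}

\begin{lemma}\label{lem:path}
Linear forests have bounded minimal linked blocking sets.
\end{lemma}
\begin{proof}
Let $E$ be a minimal linked blocking set of the path $R$ on the vertices $1,\dots,n$, and let $k=\opt(R)+1$. Then $(\ell+1)(k-1)\leq n$. Take disjoint rejected subpaths $I_1,\dots,I_k$, ordered from left to right, with at most $h$ vertices each. Put $f(0)=0$ and
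\[
f(j)=\max I_j-(\ell+1)j,\qquad g(j)=\max\Bigl\{-(\ell+1),\ \min_{i\leq j}f(i)\Bigr\}.
\]
We build a new packing from left to right. Keep $I_j$ if $g(j)<g(j-1)$. Otherwise use the $\ell+1$ vertices that follow the previous member; these are rejected even without links.

By induction, the $j$th member ends at a position at most $(\ell+1)j+g(j)$. If $I_j$ is kept, then $g(j-1)\leq f(j-1)$, so $I_j$ is disjoint from the previous member. Moreover $(\ell+1)k+g(k)\leq n$, so the packing fits into $R$. At most $\ell+1$ subpaths are kept, and their links already form a blocking set. Hence $|E|\leq \ell(\ell+1)h$.
\end{proof}

\section{Layerings and Repairing Solutions}

We first list the properties of the layers that we need. For a set $I$ of indices we write $U_I=\bigcup_{i\in I}U_i$, and we use $U_{<a}$ and $U_{>a}$ in the same way.

\begin{definition}[Layering]
A \emph{layering} of length $N$ of a graph $R$ is a partition $U_0,\dots,U_{N+1}$ of $V(R)$ such that every edge lies in one layer or in two consecutive layers. It comes with integers $\mu_1,\dots,\mu_N$, a finite set $Q$ of \emph{states}, a matrix $D\in\mathbb{Z}^{Q\times Q}$ satisfying the triangle inequality, and states $q_0(S),\dots,q_N(S)$ for each solution $S$. With $\ex_i(S)=|S\cap U_i|-\mu_i$, the following must hold for all solutions $S,T$.
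\begin{enumerate}
\item[(L1)] The state $q_i(S)$ depends only on $S\cap U_{[i-h+1,i]}$.
\item[(L2)] $\ex_i(S)\geq D(q_{i-1}(S),q_i(S))$ for $i\in[1,N]$.
\item[(L3)] For $a\in[1,N]$ there is $J\subseteq U_{a-1}\cup U_a$ with $|J|\leq\mu_a+D(q_{a-1}(S),q_a(T))$ such that $(S\cap U_{<a})\cup J\cup(T\cap U_{>a})$ is a solution.
\item[(L4)] $\sum_{i=1}^N\ex_i(S)\leq|S|-\opt(R)+D(q_0(S),q_N(S))$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:layering}
For every $w$ there are a constant $c$, a finite set $Q$ and a polynomial-time algorithm for the following task. Given $N\geq3$ and a graph $R$ of pathwidth at most $w$ with at least $N^c$ \emph{special} vertices, it computes a set $Z$ of at most $w+1$ vertices and a layering of length $N$ of $R-Z$ with state set $Q$. Each of $U_1,\dots,U_N$ contains a special vertex, and the entries of $D$ have absolute value at most $c$.
\end{lemma}
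\begin{proof}
\emph{Slices.} Take a path decomposition that introduces one vertex at a time. The bags that introduce special vertices are distinct, so a polynomial fraction $n+1\geq N^{\Omega(c)}$ of them form a sunflower. Let $Z$ be its core, and delete $Z$ from $R$. Cutting the decomposition at the chosen bags gives \emph{slices} $V_0,\dots,V_{n+1}$, and every edge lies in a slice. The separators $B_i=V_i\cap V_{i+1}$ are pairwise disjoint and have size at most $w+1$. Nonconsecutive slices are disjoint, and $B_i$ contains a special vertex for $i\in[1,n]$. Number the vertices of each $B_i$, and put $B_{n+1}=\emptyset$.

\emph{States.} A \emph{numbered graph} has distinct numbers from $[1,w+1]$ on some of its vertices. Its \emph{profile} is the set of isomorphism types of its numbered subgraphs that have at most $h$ vertices and a numbered vertex in every component. Let $Q$ be the set of profiles of free numbered graphs. The state of a solution $S$ at $B_i$ is the profile of $R[V_0\cup\dots\cup V_i]-S$, with $B_i\setminus S$ numbered.

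\emph{Moves.} For a numbered graph $\Lambda$ and $J\subseteq V_i$, define $\Lambda\cdot J$ as follows. Delete from $R[V_i]$ the vertices of $B_{i-1}$ whose numbers do not occur in $\Lambda$, and identify the other vertices of $B_{i-1}$ with the equally numbered vertices of $\Lambda$. Then delete $J$, and keep numbers only on $B_i\setminus J$. Call $J$ a \emph{move} from $p$ to $q$ if, for every free $\Lambda$ with profile contained in $p$, the graph $\Lambda\cdot J$ is free and has profile contained in $q$.

It suffices to check one free $\Lambda$ with profile exactly $p$. Indeed, a small connected subgraph of $\Lambda\cdot J$ that is not contained in $\Lambda$ meets $\Lambda$ in components with numbered vertices, and the profile records these parts. In particular, for a solution $S$, the set $(S\cap V_i)\setminus B_{i-1}$ is a move between its states at $B_{i-1}$ and $B_i$.

Let $M_i(p,q)$ be the minimum size of a move, which can be computed by (T3). Let $o_i=\opt(R[V_i]-B_{i-1}-B_i)$. Every move has size at least $o_i$. Deleting both separators and $o_i$ suitable further vertices is a move between any two states. So the entries of $M_i$ differ by at most $2(w+1)$.

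\emph{Layers.} The entries of any min-plus product of such matrices differ by at most $4(w+1)$. Modulo additive constants, the products therefore form a finite semigroup. By (T2), if $c$ is large enough, the word $M_1\cdots M_n$ has $N$ consecutive factors with the same idempotent value. A representative $D_0$ satisfies $D_0D_0=D_0+\lambda$ for an integer $\lambda$. Then $D=D_0-\lambda$ satisfies $DD=D$, and hence the triangle inequality. The product of the $i$th factor is $D+\mu_i$ for some integer $\mu_i$.

Let $U_0$ be the union of the slices before the first factor. Let $U_i$ consist of the vertices that first occur in a slice of the $i$th factor, and let $U_{N+1}$ be the rest. Let $q_i(S)$ be the state at the last separator in $U_i$. Property (L1) holds because a profile only sees vertices at distance less than $h$ from the separator. Property (L2) follows by adding up the moves of $S$. For (L3), use the moves of $S$, then cheapest moves through the $a$th factor, and then the moves of $T$. For (L4), replace the moves of $S$ in all $N$ factors by cheapest moves between the same two states.
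\end{proof}

The triangle inequality gives $D(p,q)+D(q,p)\geq D(p,p)\geq0$. Write $p\approx q$ if $D(p,q)+D(q,p)=0$. This relation is symmetric and transitive, and we call its classes \emph{phases}. Two applications of the triangle inequality show that, for $p\approx p'$ and any state $r$,
\begin{equation}\label{eq:phase}
D(p,p')+D(p',r)=D(p,r)\quad\text{and}\quad D(r,p)+D(p,p')=D(r,p').
\end{equation}

\begin{definition}[Steady Solutions]
A solution $S$ is \emph{steady} in layer $i$ if $q_{i-1}(S)\approx q_i(S)$ and (L2) holds with equality. If $S$ is steady in all layers of an interval, its states there belong to one phase $\alpha$, and we call $S$ \emph{$\alpha$-steady} on the interval.
\end{definition}

\begin{lemma}\label{lem:steady}
Consider a layering of a graph $R$ given by Lemma~\ref{lem:layering}, and a solution $S$ with states $q_i$.
\begin{enumerate}
\item[(i)] $S$ is steady on $[u,v]$ if and only if $q_{u-1}\approx q_v$ and $\sum_{i=u}^v\ex_i(S)=D(q_{u-1},q_v)$.
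\item[(ii)] If $|S|\leq\opt(R)+k$, then $S$ is steady in all but $O(k+1)$ layers.
\end{enumerate}
\end{lemma}
\begin{proof}
The forward direction of (i) follows from \eqref{eq:phase}. Conversely, for $j\in[u,v]$ we have
\[
0=\sum_{i=u}^v\ex_i(S)+D(q_v,q_{u-1})\geq\ex_j(S)+D(q_j,q_{j-1})\geq D(q_{j-1},q_j)+D(q_j,q_{j-1})\geq0 .
\]
For (ii), suppose that $t$ layers are not steady. An interval containing $|Q|$ of them has a subinterval that contains one of them and starts and ends in the same state. By (i), the sum of $\ex_i(S)$ over this subinterval is at least one. There are $\lfloor t/|Q|\rfloor$ disjoint such subintervals. The remaining layers form a walk from $q_0$ to $q_N$, so they contribute at least $-c$. By (L4), $\lfloor t/|Q|\rfloor\leq k+2c$.
\end{proof}

We now prove the central lemma. We say that $S$ \emph{respects $E$ on} an interval $I$ if $(R[U_I]-S,E)$ is accepted.

\begin{lemma}[Repair Lemma]\label{lem:repair}
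Let the minimal linked blocking sets of all induced subgraphs of $R$ have size at most $b$, and let $L=(b+2)(2h+1)$. Fix a layering of $R$, a context, and a set $E$ of links. Let $A=[u,u+L-1]$ and $B=[v-L+1,v]$ be subintervals of $[1,N]$, and let $i$ lie strictly after $A$ and before $B$. Suppose that for a solution $S$ and a phase $\alpha$:
\begin{enumerate}
\item $S$ is $\alpha$-steady on $A$, is steady on $B$, and respects $E$ on $A$ and on $B$;
\item for every $E'\subseteq E$ with $|E'|\leq b$, some solution is $\alpha$-steady on $[u,v]$ and respects $E'$ on $[u,v]$.
\end{enumerate}
Then there is a solution $S'$ with $|S'|\leq|S|$ such that every component of $(R-S',E)$ is accepted or is a component of $R-S$ disjoint from $U_i$.
\end{lemma}
\begin{proof}
A connected free subgraph meets at most $\ell<h$ consecutive layers. Let $W=U_{[u+2h,v-2h]}$, and let $H$ be the union of the components of $R-(S\setminus W)$ that meet $W$. Then $V(H)\subseteq U_{[u+h,v-h]}$ and $S\cap V(H)=S\cap W$. For every solution $S_H$ of $H$, the set $(S\setminus W)\cup S_H$ is a solution of $R$. It therefore suffices to find a minimum solution of $H$ that respects $E$.

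Let $p=q_{u-1}(S)$ and $q=q_v(S)$. By (L1), the solution $(S\setminus W)\cup S_H$ has the same two states. So (L2) and the triangle inequality give
\begin{equation}\label{eq:lower}
\opt(H)+|(S\setminus W)\cap U_{[u,v]}|\ \geq\ \sum_{j=u}^v\mu_j+D(p,q).
\end{equation}

Suppose that no minimum solution of $H$ respects $E$. Then $H$ has a blocking set $E'\subseteq E$ with $|E'|\leq b$. Let $T$ be the solution that the second assumption provides for $E'$. Split each of $A$ and $B$ into $b+2$ intervals of length $2h+1$. In $A$, choose one other than the first that carries no link of $E'$, and let $a$ be its middle. In $B$, choose one other than the last in the same way, with middle $a'$.

Use (L3) to switch from $S$ to $T$ at $a$. By (L1), the result has the same state as $T$ at $a'-1$. Use (L3) again to switch back to $S$ at $a'$, and call the resulting solution $S^*$. It agrees with $S$ outside $W$. By Lemma~\ref{lem:steady}(i), the quantity $|S^*\cap U_{[u,v]}|-\sum_{j=u}^v\mu_j$ is at most
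\begin{multline*}
D(p,q_{a-1}(S))+D(q_{a-1}(S),q_a(T))+D(q_a(T),q_{a'-1}(T))\\
+D(q_{a'-1}(T),q_{a'}(S))+D(q_{a'}(S),q).
\end{multline*}
The states in the first line belong to $\alpha$, and $q_{a'}(S)\approx q$. By \eqref{eq:phase}, the sum equals $D(p,q)$. By \eqref{eq:lower}, the set $S^*\cap W$ is a minimum solution of $H$.

A component of $H-S^*$ without links of $E'$ is free and hence accepted. A component with such a link avoids $U_a$ and $U_{a'}$. It thus lies in $R[U_A]-S$, in $R[U_{[u,v]}]-T$, or in $R[U_B]-S$, and is accepted with its links from $E'$. So $S^*\cap W$ respects $E'$, a contradiction.
\end{proof}

To verify the first assumption, call a fragment of a linked graph \emph{rare} if its type has fewer than $h$ disjoint copies in that graph. A maximal packing of such copies has at most $h^2$ vertices and meets all copies. This gives the following.

\begin{observation}\label{obs:rare}
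In a layered linked graph, the rare fragments of any one type meet at most $2h^3$ layers.
\end{observation}

\section{The Polynomial Kernel}

\begin{theorem}\label{thm:kernel}
Let $\F$ contain a path, and let $\G$ be a hereditary class with bounded pathwidth and bounded minimal linked blocking sets. Then \fdelG{} admits a polynomial kernel.
\end{theorem}

Let $w$ and $b$ be the two bounds, and let $(G,k,M)$ be an instance. Call a vertex of $G-M$ special if it has a neighbor in $M$. Suppose that Lemma~\ref{lem:layering} has given us a set $Z$ and a layering of $R=G-M'$, where $M'=M\cup Z$. We view the edges between $R$ and $M'$ as links.

The algorithm does not know which context a solution will create. It only examines small sets of labels, which play the role of the chunks of~\cite{JB}.

\begin{definition}[Tests]
Let $Y\subseteq M'$ with $|Y|\leq b|Q|$, and let $\A$ be a set of types of $Y$-linked fragments. A phase $\alpha$ \emph{passes} an interval $I$ under $(Y,\A)$ if there is a solution $T$ of $R$ that is $\alpha$-steady on $I$ and such that all $Y$-linked fragments of $R[U_I]-T$ have their type in $\A$. A \emph{test} is a triple $(Y,\A,\Gamma)$, where $\Gamma$ is a set of phases. An interval \emph{meets} the test if no phase in $\Gamma$ passes it under $(Y,\A)$.
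\end{definition}

States and fragment types are MSO-definable. By Lemma~\ref{lem:steady}(i) and (T3), we can therefore evaluate a test in polynomial time: minimize $|T\cap U_I|$ for each pair of end states.

Let $m=|M|+w+1$. Fix an upper bound $\tau=m^{O(1)}$ on the number of tests, and let $\beta=c'm^h$ for a sufficiently large constant $c'$. Put $s=(\tau+1)(\beta+1)+1$ and $N=Ls^{|Q|+1}$.

\begin{reductionrule}\label{rule:main}
If there are at least $N^c$ special vertices, proceed as follows.
\begin{enumerate}
\item Compute $Z$ and a layering of length $N$ with Lemma~\ref{lem:layering}. Set $I_0=[1,N]$.
\item For $j=0,\dots,|Q|$, split $I_j$ into $s$ intervals of equal length. For each test, mark the first $\beta+1$ of them that meet it, or all that do if there are fewer. Also mark the last $\beta+1$ intervals. Let $I_{j+1}$ be an unmarked interval.
\item Choose $i\in I_{|Q|+1}$, and delete all edges between $U_i$ and $M$.
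\end{enumerate}
\end{reductionrule}

\begin{lemma}
Reduction Rule~\ref{rule:main} is safe.
\end{lemma}
\begin{proof}
Let $G^-$ be the new graph and $S_0$ a minimum solution of $G^-$. We must show that $\opt(G)\leq|S_0|$. Put $S=S_0\cap V(R)$ and $X=M'\setminus S_0$. Extend $G^--S_0$ to a context $(K,X)$ by Lemma~\ref{lem:extend}. Let $E$ be the set of edges of $G$ between $R$ and $X$.

Call a layer \emph{clean} if it is not $U_i$, the solution $S$ is steady in it, and it meets no rare fragment of $R-S$, taken with its links to $X$ in $G^-$. We have $|S|\leq\opt(R)+|M'|$, and there are $O(m^h)$ types. By Lemma~\ref{lem:steady}(ii) and Observation~\ref{obs:rare}, at most $\beta$ layers are not clean. By Lemma~\ref{lem:context}, $S$ respects $E$ on every interval of clean layers.

For $Y\subseteq X$, let $\A_Y$ be the set of accepted types of $Y$-linked fragments. Let $\Gamma_j$ be the set of phases that do not pass $I_j$ under $(Y,\A_Y)$ for some $Y\subseteq X$ with $|Y|\leq b$. Then $\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_{|Q|+1}$. There are at most $|Q|$ phases, so $\Gamma_j=\Gamma_{j+1}$ for some $j$. Choose one witnessing label set for each phase in $\Gamma_{j+1}$, and let $Y$ be their union. Then $I_{j+1}$ meets the test $(Y,\A_Y,\Gamma_j)$.

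Since $I_{j+1}$ is unmarked, $\beta+1$ earlier parts of $I_j$ meet this test. One of them, say $\hat A$, is clean. So $S$ is $\alpha$-steady on $\hat A$ for some phase $\alpha$, and $S$ shows that $\alpha$ passes $\hat A$ under $(Y,\A_Y)$. Hence $\alpha\notin\Gamma_j$. Also, one of the last $\beta+1$ parts of $I_j$, say $\hat B$, is clean.

Let $A$ be the first $L$ layers of $\hat A$, and let $B$ be the last $L$ layers of $\hat B$. The first assumption of Lemma~\ref{lem:repair} holds because they are clean. The second holds because $\alpha\notin\Gamma_j$ and $b$ links use at most $b$ labels. Let $S'$ be the resulting solution of $R$. Every component of $R-S'$ is accepted or already occurs in $G^--S_0$ with all its links. So $G-(S'\cup(S_0\cap M'))$ is a subgraph of $K\oplus R'$ for an accepted $R'$, and it is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The rule deletes at least one edge and does not change $G-M$. After applying it exhaustively, $|M|^{O(1)}$ special vertices remain. Cut a path decomposition of $G-M$ at one bag containing each of them. This gives polynomially many subgraphs of bounded pathwidth, each attached to the rest of $G$ through at most two bags. Replace them using (T4). The graph now has polynomial size. If the adjusted budget is negative or exceeds the number of vertices, we output a trivial instance. Otherwise we output the graph with its whole vertex set as the modulator.
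\end{proof}

\section{Blocking Sets Stay Bounded under Elimination Distance}

Results of the following kind are known for \textsc{Vertex Cover}~\cite{HKP} and for elimination to the free graphs~\cite{JP,BBS}.

\begin{theorem}\label{thm:elimination}
Let $\G$ be a hereditary class with bounded pathwidth and bounded minimal linked blocking sets. Then, for every $\eta$, the graphs of elimination distance at most $\eta$ to $\G$ have bounded minimal linked blocking sets.
\end{theorem}
\begin{proof}
By induction and Observation~\ref{obs:minimal}, it suffices to consider a graph $R$ with a vertex $z$ such that $R-z\in\G$. Let $b$ be the bound for $\G$. Suppose that $R$ has a very large minimal linked blocking set $E$ for a context $(K,X)$.

Apply Lemma~\ref{lem:layering} to $R-z$, with the linked vertices as special vertices, and add $z$ to $Z$. We get a layering of $R'=R-Z$ that is as long as we wish. For each $i\in[1,N]$, pick a link $e_i$ at $U_i$ and a minimum solution $S_i$ of $R$ that respects $E-e_i$. Let $Y_i$ be the set of labels that $E-e_i$ links to the components of $R-S_i$ meeting $Z$. By Lemma~\ref{lem:context}(iii), $|Y_i|\leq\ell|Z|$.

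\emph{Making the solutions uniform.} Pass to a large set of indices such that any two differ by more than $L$, the set $Z'=Z\setminus S_i$ does not depend on $i$, and the sets $Y_i$ form a sunflower with core $Y$ (petals may be empty). Let $\hat E$ consist of the links of $E$ at $R'$ and the edges between $R'$ and $Z'$. This makes $R'$ an $(X\cup Z')$-linked graph.

Color each triple $i<i'<j$ of chosen indices by two pieces of data about the interval $I=[i+1,i'-1]$. The first is whether $S_j\setminus Z$ is steady on $I$, and in which phase. The second is the set of types of the $(Y\cup Z')$-linked fragments of $R'[U_I]-S_j$. The number of colors is bounded. By Ramsey's theorem there are indices $i_1<\dots<i_{3t}$ all of whose triples have the same color, where $t$ is a large constant. Call the intervals strictly between consecutive ones \emph{gaps}. We will repair $S_i$ for $i=i_t$.

\emph{A new context.} Add $(R-S_i,E-e_i)$ to $K$, together with $h$ copies of every type of fragment that $(K,X)$ accepts. The result is free. Extend it to a context $(K',X\cup Z')$. By Lemma~\ref{lem:context}(ii), this context accepts all fragments accepted by $(K,X)$, and all fragments of $(R'-S_i,\hat E-e_i)$ that are not rare.

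A fragment of $(R'-S_i,\hat E-e_i)$ without a link to $Z'$ is accepted by $(K,X)$. The other fragments only use labels in $Y_i\cup Z'$, so they have boundedly many types. Moreover $|S_i\setminus Z|\leq\opt(R')+|Z|$. By Observation~\ref{obs:rare} and Lemma~\ref{lem:steady}(ii), the solution $S_i\setminus Z$ is steady and respects $\hat E$ on all but boundedly many gaps. Choose such a gap before $i_{t-1}$, and one between $i_t$ and $i_{2t}$. Let $[u,v]$ be the smallest interval containing both, and let $\alpha$ be the phase on the first. The first assumption of Lemma~\ref{lem:repair} holds.

\emph{The second assumption.} Let $E'\subseteq\hat E$ with $|E'|\leq b$. Choose $j\in\{i_{2t+1},\dots,i_{3t}\}$ such that $E'$ uses no label in $Y_j\setminus Y$. As all triples have the same color, $S_j\setminus Z$ is $\alpha$-steady on $[u,v]$. Consider a fragment of $(R'[U_{[u,v]}]-S_j,E')$. If it has no link to $Z'$, then $(K,X)$ accepts it, because $e_j$ lies outside $[u,v]$. Otherwise its labels lie in $Y_j\cup Z'$, and hence in $Y\cup Z'$. By the coloring, its type then occurs in $R'-S_i$ in each of the $t-2\geq h$ gaps before $i_{t-1}$. In both cases the new context accepts it.

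Let $S'$ be the solution of $R'$ given by Lemma~\ref{lem:repair}, and let $S''=S'\cup(S_i\cap Z)$. Then $|S''|\leq|S_i|$. Every component of $(R'-S',\hat E)$ is accepted by the new context or already occurs in $K'$ with all its links. So $K\oplus(R-S'',E)$ is free. This contradicts that $E$ is blocking.
\end{proof}

Together with Corollary~\ref{cor:comb}, Lemma~\ref{lem:path} and Theorem~\ref{thm:kernel}, this gives the following.

\begin{corollary}\label{cor:combkernel}
If $\F$ contains a path and the minor-closed class $\G$ excludes a comb, then $\G$ has bounded minimal linked blocking sets and \fdelG{} admits a polynomial kernel.
\end{corollary}

\section{The Necessity of Bounded Blocking Sets}\label{sec:lower}

As in~\cite{HKP,GS24,GGH}, a large blocking set will serve as a clause. The new issue is that the parts of the modulator belonging to different literals must not become connected.

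\subsection{From Blocking Sets to Clauses}

\begin{definition}[Clause Gadget]
An \emph{$m$-clause gadget} consists of a graph $R$, a context $(K,X)$, a set $E$ of links partitioned into \emph{groups} $E_1,\dots,E_m$, and an integer $t$, such that:
\begin{enumerate}
\item[(G1)] For each $j$ there are a link $e_j\in E_j$ and a minimum solution $S_j$ of $R$ that respects $E-e_j$, such that no component of $R-S_j$ carries links of $E-e_j$ from two groups.
\item[(G2)] Let $S$ be a minimum solution of $R$. Take disjoint copies $K^1,\dots,K^m$ of $K$ and $t$ copies of $R-S$, and attach the links in $E_j$ to $K^j$. The resulting graph is not free.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that for arbitrarily large $m$ there is an $m$-clause gadget such that all disjoint unions of copies of its graph $R$ are in $\G$. Then \fdelG{} has no polynomial kernel.
\end{lemma}
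\begin{proof}
Fix such a gadget with $m\geq3$. Take a formula with $n$ variables and $m$ literals per clause, repetitions allowed. We first build a hitting set instance in which each set has one element of each color in $[1,m]$.

For each literal $\lambda$ and each $j$, create an element $(\lambda,j)$ of color $j$. A clause $(\lambda_1,\dots,\lambda_m)$ becomes the set $\{(\lambda_j,j):j\in[1,m]\}$. For each variable $y$ and all $j\neq j'$, add $mn+1$ sets consisting of $(y,j)$, $(\bar y,j')$ and fresh elements. A hitting set of size at most $mn$ meets each of these pairs. For each $y$ it must then contain all elements of one literal and none of the other. So it exists if and only if the formula is satisfiable. There are $O(n^2)$ elements.

The modulator consists of one copy $K^u$ of $K$ for each element $u$. For each set $\{u_1,\dots,u_m\}$, indexed by color, add $mn+t2^{|V(R)|}$ copies of $R$ with $E_j$ attached to $K^{u_j}$. The budget is $mn$ plus $\opt(R)$ for each copy of $R$.

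Given a hitting set, delete the label of $e_j$ from $K^u$ for each chosen element $u$ of color $j$. In each copy of $R$, delete $S_j$ for a color $j$ in which its set is hit. By (G1), each remaining component of a copy of $R$ is attached to at most one $K^u$ and is accepted by it. So the remaining graph is free.

Conversely, a solution within the budget meets at most $mn$ graphs $K^u$, and is minimum in all but at most $mn$ copies of $R$. For each set, $t$ of its copies therefore receive the same minimum solution. By (G2), the solution meets $K^u$ for some element $u$ of the set. This gives a hitting set.

A kernel of size $O(|M|^c)$ would thus compress $m$-CNF-SAT to size $O(n^{2c})$. This contradicts (T6) for $m>2c$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $E$ be a minimal linked blocking set of $R$. If $\F$ contains a minor of a windmill, or if $R$ is a tree, then $E$ can be partitioned to give an $m$-clause gadget with $m\geq|E|/(\ell h)$.
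\end{lemma}
\begin{proof}
\emph{Case 1: the windmill with $t-1$ triangles is not free.} Suppose a connected graph has links at two distinct vertices. Then $t$ copies of it, attached to the same labels, contain this windmill as a minor: contract one copy to merge the two labels if they differ, and use each other copy for one triangle. So an accepted connected graph has at most one linked vertex.

Let the links at each vertex form a group. Then (G1) follows from the minimality of $E$. For (G2), every minimum solution leaves a rejected component. If this component has one linked vertex, it is rejected by the corresponding copy of $K$. Otherwise its $t$ copies give the windmill.

\emph{Case 2: $R$ is a tree.} By Observation~\ref{obs:packing}, there are $\opt(R)+1$ disjoint rejected subtrees $T_j$ with at most $h$ vertices each, and they cover all linked vertices. Let the links at $T_j$ form a group, whenever there are any. Every minimum solution avoids some $T_j$, which gives (G2).

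For (G1), fix a link $e_j$ at $T_j$, root $R$ in $T_j$, and let $S_j$ be the greedy set for $E-e_j$. By minimality it has size $\opt(R)$. So it consists of exactly one vertex $z_i\in T_i$ for each $i\neq j$. Let $r_i$ be the top vertex of $T_i$.

We claim that every linked vertex $v\in T_i$ with $i\neq j$ is $z_i$ or a descendant of $z_i$. Otherwise, replace $T_i$ and every other $T_{i'}$ below $r_i$ by the pieces of $z_i$ and $z_{i'}$. This gives a packing of the same size that misses $v$, contradicting Observation~\ref{obs:packing}.

A path between linked vertices of two different subtrees leaves one of them, say $T_i$, upwards through $r_i$. Then $i\neq j$, and by the claim the path contains $z_i$. This proves (G1).

In both cases a group has at most $\ell h$ links, by Observation~\ref{obs:minimal}.
\end{proof}

\subsection{Large Blocking Sets in Trees}

\begin{lemma}\label{lem:trees}
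If $\ell\geq2$, then trees have unbounded minimal linked blocking sets.
\end{lemma}
\begin{proof}
Take paths $p_ip_i'r_ir_i'$ for $i\in[0,m]$. For $i\geq1$, insert between $r_{i-1}'$ and $p_i$ a path $W_i$ on $\ell-1$ vertices, with first vertex $u_i$. Attach a pendant path with $\ell-1$ vertices to each $p_i'$ and each $r_i$. Attach a pendant path with $\ell$ vertices to each $u_i$, and call its first vertex $y_i$.

Together with their pendant paths, the sets $\{p_i,p_i'\}$, $\{r_i,r_i'\}$ and $\{u_i\}$ form $3m+2$ disjoint copies of $P_{\ell+1}$. For $i\in[1,m]$, the set
\[
S_i=\{u_i\}\cup\{y_j:j\neq i\}\cup\{p_j,r_j:j<i\}\cup\{p_j',r_j':j\geq i\}
\]
has size $3m+2$ and leaves only paths on at most $\ell$ vertices. So a minimum solution consists of one vertex from each copy.

Suppose such a solution contains $p_0$ and all $y_j$. If it contains $p_j$, then $p_j'$ and its pendant path survive, so it contains $r_j$. Then $r_j'$ and $W_{j+1}$ survive, so it contains $p_{j+1}$. By induction it contains $r_m$, and hence not $r_m'$.

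Take a context with $\ell$ labels, and link $p_0,y_1,\dots,y_m,r_m'$ to all labels. This set is blocking by Lemma~\ref{lem:context}(iii). The solution $S_i$ shows that every blocking subset has a link at $y_i$.
\end{proof}

\begin{lemma}\label{lem:caterpillars}
If $\F=\{P_{\ell+1}\}$ and $\ell\geq4$, then caterpillars have unbounded minimal linked blocking sets.
\end{lemma}
\begin{proof}
Let $K$ be a path on $\ell-1$ vertices with an end $x$. Then $K\oplus R$ is free if and only if $R$ is free and each vertex linked to $x$ is isolated in $R$. In particular, $(K,\{x\})$ is a context.

Define segments $J_1,\dots,J_\ell$, each a copy of $P_{\ell+1}$. For $k<\ell$, the segment $J_k$ has $\ell$ spine vertices and one leaf. The leaf is attached to the last spine vertex if $k=1$, and to the first otherwise. The segment $J_\ell$ has $\ell+1$ spine vertices. Join the spines of $m$ repetitions of $J_1,\dots,J_\ell$ into one path, remove its first vertex, and append a new last vertex. Let $v_i$ be the vertex that follows the $i$th copy of $J_\ell$, and link $v_1,\dots,v_m$ to $x$. There are $m\ell-1$ intact segments.

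The \emph{early pattern} deletes the first spine vertex of each intact $J_k$ with $k<\ell$, and the second vertex of each $J_\ell$. It leaves only paths on at most $\ell$ vertices, and it deletes each $v_j$ with $j<m$. The \emph{late pattern} deletes spine vertex $k+1$ of each $J_k$. It isolates each $v_j$. Between its deletions in $J_k$ and $J_{k+1}$ it leaves $\ell$ spine vertices. Since $\ell\geq4$, neither end of this stretch has a leaf, so no $P_{\ell+1}$ remains.

Use the early pattern before $v_i$, and the late pattern from $v_i$ on. Then $v_i$ lies on a path with $\ell$ vertices. This is a solution of size $m\ell-1$ that respects all links except the one at $v_i$. So every minimum solution consists of one vertex per intact segment.

Suppose a minimum solution respects all links, and regard the removed first vertex as deleted. We show by induction that in each $J_k$ it deletes one of the first $k$ spine vertices. If this holds for some $k<\ell$, then the last $\ell-k$ spine vertices of $J_k$ survive, so one of the next $k+1$ is deleted. If it holds for $k=\ell$, then the last vertex of $J_\ell$ survives. The following vertex $v_i$ cannot be isolated, so it is deleted. In the end $v_m$ is deleted, although it lies in no segment. Hence the $m$ links form a minimal blocking set.
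\end{proof}

\subsection{The Dichotomies}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The kernel is given by Corollary~\ref{cor:combkernel}. If $\G$ contains all combs, then it contains all caterpillar forests. Lemmas~\ref{lem:caterpillars}, \ref{lem:split} and~\ref{lem:reduction} then rule out a polynomial kernel.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:blocking}]
If $\ell=1$, the problem is \textsc{Vertex Cover} and the statement is proved in~\cite{BJS}. Let $\ell\geq2$. If $\G$ has unbounded pathwidth, it contains all forests. By Lemmas~\ref{lem:trees}, \ref{lem:split} and~\ref{lem:reduction}, there is then neither a bound on the blocking sets nor a polynomial kernel. So let $\G$ have bounded pathwidth. The first statement is now Theorem~\ref{thm:kernel}.

For the converse, suppose that the minimal linked blocking sets of $\G$ are unbounded. Let $\G^\circ$ be the class of graphs in which every component $C$ has all its disjoint multiples in $\G$. This class is minor-closed and union-closed, so it has finitely many minimal excluded minors, all connected. A graph in $\G$ contains only boundedly many disjoint models of them. Each model occupies an interval of a path decomposition, so boundedly many bags meet all models. Thus $\G$ has bounded deletion distance to $\G^\circ$.

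By Theorem~\ref{thm:elimination}, the connected graphs in $\G^\circ$ have unbounded minimal linked blocking sets. In case (b), the same theorem shows this for the trees in $\G^\circ$. Lemmas~\ref{lem:split} and~\ref{lem:reduction} now settle (a) and (b). In case (c), paths on at most five vertices are covered by (a). For longer paths, $\G$ contains all combs by Corollary~\ref{cor:combkernel}, and Theorem~\ref{thm:paths} applies.
\end{proof}

\section{The Dividing Line for All Families}

It remains to treat families without a path. We cannot appeal to a kernel for the solution size, because $\F$ need not contain a planar graph. The marking step below follows the idea of near-protrusions from~\cite{FLMS}.

\begin{lemma}\label{lem:nopath}
Let $\F$ contain no path. Instances in which $G-M$ consists of $|M|^{O(1)}$ paths admit a polynomial kernel.
\end{lemma}
\begin{proof}
Here $M$ is a solution. Let $f$ be the number of vertices of some graph in $\F$. Then $K_{f,f}$ is not free.

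\emph{Marking.} For each $Y\subseteq M$ of size $f$, consider the subpaths of $G-M$ that contain a neighbor of every vertex in $Y$. Call $Y$ \emph{rich} if $|M|+f+1$ of them are pairwise disjoint. Otherwise at most $|M|+f$ vertices meet all of them, and we mark these. We also mark the ends of all paths. This leaves polynomially many maximal unmarked subpaths. Let $P=p_1\cdots p_n$ be one, with marked neighbors $p_0$ and $p_{n+1}$. Every $f$-subset of $N(P)\cap M$ is rich.

\emph{Signatures.} For graphs $H,H'$ with a common boundary, write $H\sqsubseteq H'$ if the following holds: whenever gluing a graph to $H'$ and deleting some boundary vertices gives a free graph, the same operation on $H$ gives a free graph. By (T3), this quasi-order has boundedly many equivalence classes for bounded boundary size.

Let $Y\subseteq M$ with $|Y|<f$. Let $H_{Y,i}$ consist of the path $p_0\cdots p_ir$, where $r$ is a new vertex, the set $Y$, and the edges between $Y$ and $p_1,\dots,p_i$. Its boundary is $Y\cup\{p_0,r\}$. Let $\sigma_Y(i)$ be the set of pairs $(j,\Phi)$, where $0\leq j\leq|M|$ and $\Phi$ is a class, such that $H_{Y,i}-J\sqsubseteq\Phi$ for some $J\subseteq\{p_1,\dots,p_i\}$ with $|J|\leq j$. These sets can be computed by (T3).

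We have $\sigma_Y(i+1)\subseteq\sigma_Y(i)$. Indeed, if $p_{i+1}\notin J$, we keep $J$ and contract $p_{i+1}$ into $r$. Otherwise we replace $p_{i+1}$ by $p_i$ in $J$. So each $\sigma_Y$ changes only $O(|M|)$ times. Hence either $n=O(|M|^f)$, or there is $i\in[1,n-1]$ with $\sigma_Y(i)=\sigma_Y(i+1)$ for all $Y$.

\emph{Shortening.} In the second case, obtain $G'$ by deleting $p_{i+1}$ and adding the edge $p_ip_{i+2}$. As $G'$ is a minor of $G$, we have $\opt(G')\leq\opt(G)\leq|M|$. Let $S'$ be a minimum solution of $G'$. It meets every rich set, since otherwise $G'-S'$ has a $K_{f,f}$ minor. So $Y=(N_G(P)\cap M)\setminus S'$ has fewer than $f$ elements.

Put $J'=S'\cap\{p_1,\dots,p_i\}$. As the signatures agree, there is $J\subseteq\{p_1,\dots,p_{i+1}\}$ with $|J|\leq|J'|$ and $H_{Y,i+1}-J\sqsubseteq H_{Y,i}-J'$. Then $(S'\setminus J')\cup J$ is a solution of $G$. So $\opt(G')=\opt(G)$. We repeat the whole procedure until all unmarked subpaths are short.
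\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:universal}]
Necessity follows from Theorem~\ref{thm:paths}. Let $\G$ exclude a comb. If $\F$ contains a path, apply Corollary~\ref{cor:combkernel}.

Otherwise all linear forests are free. By Corollary~\ref{cor:comb}, $G-M$ has elimination distance at most a constant $\eta$ to the linear forests. As in~\cite{JP,BBS}, we reduce the number of components by (T5), and then move into $M$ one vertex from each component that is not a path, chosen to decrease its elimination distance. After $\eta$ rounds and one more application of (T5), the modulator has polynomial size and Lemma~\ref{lem:nopath} applies.
\end{proof}

\section{A Kernelization Dichotomy for Pathwidth Deletion}

The lower bound in this section uses classical blocking sets in graphs that lie just outside $\G$. Each copy of such a graph adds a vertex to the modulator, so we can afford only polynomially many copies. In exchange, each copy encodes a whole disjunction of conjunctions.

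\begin{lemma}\label{lem:ring}
Let $\F$ be any family. Suppose that for each $n\geq2$ we can construct in polynomial time a graph $C_n$ with vertices $z,s_1,\dots,s_n$ such that:
\begin{enumerate}
\item $\opt(C_n)=n$, and no minimum solution contains all of $s_1,\dots,s_n$;
\item for each $i$, some minimum solution contains all $s_j$ with $j\neq i$;
\item all disjoint unions of graphs of the form $C_n-z$ are in $\G$.
\end{enumerate}
Then \fdelG{} has no polynomial kernel.
\end{lemma}
\begin{proof}
Take an instance $(U,\mathcal{S},t)$ of \textsc{Exact Set Cover} with $t\leq|U|$. Let $\Omega=[1,t]\times U\times\{0,1\}$ and $k=t|U|$. For each $j\in[1,t]$, form the list of the sets $\{(j,u,\mathbf{1}_{u\in A}):u\in U\}$ over all $A\in\mathcal{S}$. For each $u\in U$, form the list of the sets $\{(j,u,\mathbf{1}_{j=j_0}):j\in[1,t]\}$ over all $j_0\in[1,t]$. An exact cover exists if and only if one can select a set from each list so that their union has size at most $k$. By repeating sets, we may assume that each list has length at least two.

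Choose $f$ such that $K_{f,f}$ is not free, and put $\lambda=f(k+1)$. For each $\omega\in\Omega$, create an independent set $B_\omega$ of size $\lambda$. For each list $A_1,\dots,A_n$, create $k\lambda+f|\Omega|+1$ copies of $C_n$, and join each $s_i$ to all of $B_\omega$ for every $\omega\in A_i$. The budget is $k\lambda$ plus the sum of the optima of the copies. The sets $B_\omega$ and the copies of $z$ form a modulator of size $|U|^{O(1)}$.

Given a selection, delete $B_\omega$ for every $\omega$ in its union. In each copy, delete a minimum solution that contains all $s_j$ except the selected one. No edge between a copy and a set $B_\omega$ remains, so this is a solution.

Conversely, take a solution within the budget. Call $\omega$ \emph{used} if at least $f$ neighbors of $B_\omega$ survive. Then fewer than $f$ vertices of $B_\omega$ survive. Since $(k+1)(\lambda-f+1)>k\lambda$, at most $k$ elements are used. At most $k\lambda$ copies are not solved optimally, and at most $f|\Omega|$ copies contain a surviving neighbor of some $B_\omega$ with $\omega$ unused. So each list has a copy of neither kind. In it some $s_i$ survives, and all elements of $A_i$ are used. This gives a selection, and (T6) completes the proof.
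\end{proof}

Call a bead \emph{$p$-linear} if it has a path decomposition of width at most $p$ with the left terminal in the first bag and the right terminal in the last. For $p\geq1$, concatenations of $p$-linear beads are $p$-linear. A bead of pathwidth less than $p$ is $p$-linear: after reversing its decomposition if necessary, extend the two terminals to the two ends.

\begin{lemma}\label{lem:linear}
Let $T_1,T_2$ be beads of pathwidth $p$. If the concatenation $T_1RT_2$ has pathwidth $p$, then $R$ is $p$-linear.
\end{lemma}
\begin{proof}
A decomposition of width $p$ has bags $X_1\subseteq V(T_1)$ and $X_2\subseteq V(T_2)$ of size $p+1$, say in this order. Both $T_1R$ and $RT_2$ are connected, so all bags that meet $R$ lie between them. Every bag from $X_1$ up to, but excluding, the first bag with the left terminal of $R$ contains a vertex of $T_1$. Replace this vertex by the terminal. Do the same on the right with $T_2$, and restrict the bags to $R$.
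\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pathwidth}]
The minimal excluded minors for pathwidth at most $\eta$ form a family that contains a tree. So the kernel follows from (T5).

If the elimination distance is unbounded, Lemma~\ref{lem:necklace} gives a bead of pathwidth greater than $\eta$ whose concatenations all lie in $\G$. Among its connected minors, with terminals inherited under contraction, let $R$ be a minimal bead that is not $\eta$-linear. Let $u$ and $u'$ be its terminals.

The bead $R$ is not a path from $u$ to $u'$. Take a shortest such path, and let $s$ be a vertex farthest from it. Then $R'=R-s$ is a bead, and it is $\eta$-linear by minimality. It is not $(\eta-1)$-linear, since we could add $s$ to all bags. By Lemma~\ref{lem:linear} and the remarks before it, $T=R'R'R'$ has pathwidth exactly $\eta$. By Lemma~\ref{lem:linear} again, $TRT$ has pathwidth greater than $\eta$.

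Let $C_n$ be the cyclic concatenation of $n$ copies of $TRT$. Let $s_i$ and $u_i$ be the copies of $s$ and $u$ in the $i$th copy of $R$, and let $z$ be an end of the edge that closes the cycle. The third condition of Lemma~\ref{lem:ring} holds, and $\opt(C_n)\geq n$.

Delete $u_i$ and all $s_j$ with $j\neq i$. The graph $R-u$ is a subgraph of the $\eta$-linear bead obtained by contracting an edge at $u$. So what remains is a subgraph of a concatenation of $\eta$-linear beads. This gives $\opt(C_n)=n$ and the second condition.

Finally, suppose that $C_n-\{s_1,\dots,s_n\}$ has a path decomposition of width $\eta$. Take three copies of $T$. Each contains a bag of size $\eta+1$. After removing the copy that contains the middle one of these bags, the graph is still connected. It meets the two outer bags and avoids the middle one, which is impossible. So the first condition holds, and Lemma~\ref{lem:ring} applies.
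\end{proof}

\section{Problem Definitions}

\begin{description}
\item[\fdelG.] Given a graph $G$, an integer $k$ and a set $M$ with $G-M\in\G$, decide whether $\opt(G)\leq k$. The parameter is $|M|$.
\item[$d$-COC, \textsc{Treedepth-$\eta$ Deletion}, \textsc{Pathwidth-$\eta$ Deletion}.] These are the cases in which the free graphs are those with components of size at most $d$, with treedepth at most $\eta$, and with pathwidth at most $\eta$, respectively.
\item[\textsc{Exact Set Cover}.] Given a universe $U$, a collection $\mathcal{S}$ of nonempty subsets of $U$ and an integer $t$, decide whether $t$ sets of $\mathcal{S}$ partition $U$.
\end{description}

\end{document}
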